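\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pq}{\Delta_{(1,q)}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Ehrhart Unimodality Without Reflexivity]{The Integer Decomposition Property and Ehrhart Unimodality in Simplices That Need Not Be Reflexive}
\author{Claude}
\date{Autonomous unpublished manuscript}

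\begin{abstract}
Braun, Davis, and Solus proved that the simplex $\Pq$ has a unimodal $h^\ast$-polynomial if it is reflexive, it has the integer decomposition property (IDP), and $q$ has two distinct entries.
It is now known that every reflexive IDP polytope is $h^\ast$-unimodal, and that this fails for general IDP polytopes.
For IDP simplices the problem is open.
The main purpose of this work is to remove reflexivity from the theorem of Braun, Davis, and Solus while allowing more distinct entries.
If $q$ has $k$ distinct entries and $\Pq$ is IDP, we prove $h^\ast$-unimodality in every dimension when $k\leq 4$, and in every dimension greater than $4k^2-3k$ when $k$ is arbitrary.
The second result follows from a theorem on general lattice simplices.
Both rest on dimension-independent bounds for the heights of the generators of the interior ideal.
\end{abstract}

\maketitle

\section{Introduction}

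A polynomial is \emph{unimodal} if its sequence of coefficients first weakly increases and then weakly decreases.
For an $n$-dimensional lattice polytope $P\subset\R^n$, the \emph{$h^\ast$-polynomial} $h^\ast(P;z)=\sum_i h^\ast_iz^i$ is defined by
\[
\sum_{t\geq 0}|tP\cap\Z^n|\,z^t=\frac{h^\ast(P;z)}{(1-z)^{n+1}}\, ,
\]
and $P$ is \emph{$h^\ast$-unimodal} if this polynomial is unimodal.
The polytope $P$ is \emph{reflexive} if the origin is an interior point and the polar of $P$ has integral vertices.
It has the \emph{integer decomposition property}, or \emph{is IDP}, if for all $t\geq1$ every lattice point of $tP$ is a sum of $t$ lattice points of $P$.

Musta\c{t}\u{a} and Payne \cite{MP,Payne} found reflexive polytopes that are not $h^\ast$-unimodal.
Payne's examples have the form
\[
\Pq:=\conv\Bigl\{e_1,\ldots,e_n,-\sum_{i=1}^nq_ie_i\Bigr\}\subset\R^n \, .
\]
In this paper $q=(q_1,\ldots,q_n)$ is an arbitrary vector of positive integers.
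The simplex $\Pq$ is reflexive exactly when every $q_i$ divides $1+q_1+\cdots+q_n$.
We say that $q$ is \emph{supported on $k$ integers} if it has exactly $k$ distinct entries.
Payne's examples are supported on two integers and are not IDP.
Motivated by the conjecture of Ohsugi and Hibi \cite{OH} that Gorenstein IDP polytopes are $h^\ast$-unimodal, Braun, Davis, and Solus proved the following.

\begin{theorem}[Braun, Davis, Solus \cite{BDS}]\label{thm:BDS}
If $q$ is supported on two integers and $\Pq$ is reflexive and IDP, then $\Pq$ is $h^\ast$-unimodal.
\end{theorem}

Braun and Hanely \cite{BHan} later constructed regular unimodular triangulations of these simplices, and Braun, Davis, Hanely, Lane, and Solus \cite{BDHLS} classified the reflexive IDP $\Pq$ supported on three integers.
The Ohsugi--Hibi conjecture itself was proved by Adiprasito, Papadakis, Petrotou, and Steinmeyer \cite{APPS,APP}.
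So the hypothesis on the support in Theorem~\ref{thm:BDS} can be dropped, provided that reflexivity is kept.

Much less is known without reflexivity.
The second half of the $h^\ast$-vector of an IDP polytope always decreases \cite{APP}.
Unimodality holds for an IDP polytope if its Ehrhart ring is nearly Gorenstein, or if the ring is level and there is an interior lattice point; see Hibi and Miyashita \cite{HM}.
However, Ferroni \cite{Ferroni} constructed IDP polytopes that are not $h^\ast$-unimodal.
This leaves the following question, which Liu and Zhang answered positively for simplices of prime normalized volume and for simplices all of whose facets are unimodular.

\begin{question}[Liu, Zhang \cite{LZ}]\label{q:main}
Is every IDP lattice simplex $h^\ast$-unimodal?
\end{question}

Our main result removes reflexivity from Theorem~\ref{thm:BDS} and treats supports of every size.

\begin{theorem}\label{thm:main}
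Let $q\in\Z_{>0}^n$ be supported on $k$ integers, and suppose that $\Pq$ is IDP.
Then $\Pq$ is $h^\ast$-unimodal in each of the following cases:
\begin{enumerate}
\item $k\leq4$;
\item some entry of $q$ occurs at least $4k-2$ times;
\item $n>4k^2-3k$.
\end{enumerate}
Moreover, for all $k$ and $n$ we have $h^\ast_{i-1}\leq h^\ast_i$ whenever $i\leq n/2+1-2k$.
\end{theorem}

Case (2) is an instance of Theorem~\ref{thm:large}, which applies to general lattice simplices.
We do not settle Question~\ref{q:main} in full, even for the simplices $\Pq$.

The proof in \cite{BDS} lists the IDP $q$-vectors and computes their $h^\ast$-polynomials.
We use no classification.
Instead we study the largest height $\gamma$ of a minimal generator of the ideal of interior lattice points in the cone over the simplex.
For an $n$-dimensional polytope with an interior lattice point, Bruns and Hibi \cite{BHibi} showed that this height can be as large as $n-1$.
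We bound $\gamma$ in terms of $k$ alone.
By the inequalities of \cite{APPS,APP}, this confines any failure of unimodality to about $\gamma/2$ positions near the middle.
We then show that a sufficiently repeated entry of $q$ makes the $h^\ast$-vector concave on those positions.

The paper is organized as follows.
Section~\ref{sec:setup} introduces coordinates adapted to repeated entries and proves the inequalities that we need for half-open cones.
In Section~\ref{sec:fixed} we show that $\gamma\leq4k$ and prove all of Theorem~\ref{thm:main} except case (1).
In Section~\ref{sec:four} we prove case (1), and we construct non-reflexive IDP simplices with $\gamma\geq k-1$.
Section~\ref{sec:future} lists open problems.

\section{IDP and Ehrhart Theory for Simplices With Twin Vertices}\label{sec:setup}

\subsection{Twin vertices and the simplices $\Pq$}

Let $\Delta\subset\R^n$ be a lattice simplex with vertices $v_0,\ldots,v_n$.
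Every point of $\Z^{1+n}$ has a unique expression $\sum_i\lambda_i(1,v_i)$ with $\lambda_i\in\Q$.
The simplex is a \emph{lattice pyramid} if some $\lambda_i$ takes only integer values on $\Z^{1+n}$.

\begin{definition}
The vertices $v_i$ and $v_j$ are \emph{twins} if $\lambda_i-\lambda_j$ takes only integer values on $\Z^{1+n}$.
For $k\geq1$, we say that $\Delta$ has \emph{type} $(m_0,\ldots,m_k)$ if it is not a lattice pyramid and its vertex set can be partitioned into nonempty blocks $V_0,\ldots,V_k$ of pairwise twins with $|V_c|=m_c$.
\end{definition}

The blocks need not be maximal, so we are free to refine the partition.
Given a partition, set
\[
L:=\Bigl\{x\in\R^{k+1}\ :\ \sum_{c=0}^kx_c\sum_{v\in V_c}(1,v)\in\Z^{1+n}\Bigr\},\qquad \hgt(x):=\sum_{c=0}^km_cx_c\, .
\]
The lattice $L$ contains $\Z^{k+1}$ with finite index, and the \emph{height} $\hgt$ is integral on $L$.
We write $\eps_0,\ldots,\eps_k$ for the unit vectors, so that $\hgt(\eps_c)=m_c$.
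Define
\[
M:=L\cap\R_{\geq0}^{k+1},\qquad M^\circ:=L\cap\R_{>0}^{k+1},\qquad B:=\{p\in L\cap[0,1)^{k+1}:\hgt(p)=1\}\, .
\]
The polynomial $h^\ast(\Delta;z)$ counts by height the lattice points with all $\lambda_i\in[0,1)$.
At such a point twins have equal coefficients, so these points correspond to the elements of $L\cap[0,1)^{k+1}$.
Thus $\Delta$ is IDP if and only if every element of $L\cap[0,1)^{k+1}$ is a sum of elements of $B$.
Equivalently, the monoid $M$ is generated by $B\cup\{\eps_0,\ldots,\eps_k\}$, whose elements we then call \emph{generators}.
In this case every coordinate is positive on some element of $B$, because $\Delta$ is not a lattice pyramid.

For a set $X$ of lattice points, let $H(X):=\sum_{x\in X}z^{\hgt(x)}$.
The map $x\mapsto(1,\ldots,1)-x$ is a bijection from $L\cap[0,1)^{k+1}$ to $L\cap(0,1]^{k+1}$, and therefore
\begin{equation}\label{eq:interior}
H(M^\circ)=\frac{z^{n+1}h^\ast(\Delta;1/z)}{\prod_{c=0}^k(1-z^{m_c})}\, .
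\end{equation}
We define integers $\delta_i$ by
\[
\sum_i\delta_iz^i:=(1-z)\,z^{n+1}h^\ast(\Delta;1/z),\qquad\text{that is,}\qquad \delta_i=h^\ast_{n+1-i}-h^\ast_{n+2-i}\, .
\]
Then $\Delta$ is $h^\ast$-unimodal if and only if no negative term of the sequence $(\delta_i)$ precedes a positive term.

Now let $q$ have distinct entries $r_1,\ldots,r_k$ with multiplicities $m_1,\ldots,m_k$, and let $N:=1+\sum_iq_i$.
The origin has barycentric coordinates $(1,q_1,\ldots,q_n)/N$ in $\Pq$, and the vectors $(1,0),(1,e_1),\ldots,(1,e_n)$ form a basis of $\Z^{1+n}$.
Hence $\Pq$ has type $(1,m_1,\ldots,m_k)$, and
\[
L=\Z^{k+1}+\Z g,\qquad\text{where } g:=(1,r_1,\ldots,r_k)/N\in B\cap M^\circ\, .
\]
An element of $L$ whose zeroth coordinate is an integer lies in $\Z^{k+1}$.
So for $\Pq$ we have
\begin{equation}\label{eq:special}
p_0>0\quad\text{and}\quad m_cp_c<1\qquad\text{for all $p\in B$ and all $0\leq c\leq k$.}
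\end{equation}

\subsection{Minimal interior points}\label{subsec:minimal}

Let $\Delta$ be an IDP simplex of type $(m_0,\ldots,m_k)$.

\begin{definition}
A point $w\in M^\circ$ is \emph{minimal} if no nonzero $x\in M$ satisfies $x_c<w_c$ for all $c$.
The largest height of a minimal point is denoted by $\gamma(\Delta)$.
\end{definition}

Every element of $M^\circ$ is the sum of a minimal point and an element of $M$.
Minimal points lie in $(0,1]^{k+1}$, and the points $x$ in the definition then lie in $[0,1)^{k+1}$.
Twins have equal coordinates at the lattice points of both cubes, so $\gamma(\Delta)$ does not depend on the partition.

Whenever a minimal point $w$ is fixed, we use the notation
\[
T:=\{c:w_c=1\},\qquad F:=\{c:w_c<1\},\qquad y:=w-\sum_{c\in T}\eps_c,\qquad j:=\hgt(y)\, .
\]
Writing $m(S):=\sum_{c\in S}m_c$, we have $\hgt(w)=j+m(T)$.
By IDP we may fix a decomposition $y=y^1+\cdots+y^j$ with all $y^i\in B$.

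\begin{lemma}\label{lem:private}
Let $w$ be minimal.
\begin{enumerate}
\item Every $p\in B$ satisfies $p_c\geq w_c$ for some $c\in F$.
\item If $w$ is a sum of nonzero elements of $M$, then every summand has a \emph{private coordinate}, that is, a coordinate in which it agrees with $w$ and all other summands vanish.
\item We have $1\leq j\leq|F|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow directly from minimality.
Since $B$ is nonempty, (1) gives $F\neq\emptyset$, so $j\geq1$.
The private coordinates of $y^1,\ldots,y^j$ are distinct elements of $F$, so $j\leq|F|$.
\end{proof}

\subsection{Inequalities for half-open cones}

In this subsection $L$ is any lattice of rank $d$ with a linear height function.
Let $C\subset L\otimes\R$ be a $d$-dimensional rational cone such that $C\cap L$ is generated by finitely many elements of height one.
A \emph{facet normal} is a linear form $\psi$ with $\psi(L)=\Z$ that is nonnegative on $C$ and vanishes on a facet.
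If $v\in L\otimes\Q$ lies on no facet hyperplane, set
\[
I_v:=\{x\in C\cap L\ :\ \psi(x)>0\text{ for every facet normal $\psi$ with }\psi(v)>0\}\, .
\]
For $v$ in the interior $C^\circ$ we get $I_v=C^\circ\cap L$ and $I_{-v}=C\cap L$.
We say that $I_v$ is \emph{generated in heights at most $\gamma$} if each of its elements is the sum of an element of $I_v$ of height at most $\gamma$ and an element of $C\cap L$.

For the closed and the open cone, the next proposition is due to Adiprasito, Papadakis, Petrotou, and Steinmeyer \cite{APPS,APP}.
We need it for half-open cones as well, so we give a proof.
The method is not ours.
It is the differentiation argument in characteristic two that originates in \cite{PP} and \cite{APP}, in the short form given by Hibi and Miyashita \cite[Section 3]{HM}.

\begin{prop}\label{prop:lefschetz}
Write $(1-z)^dH(I_v)=\sum_i\alpha_iz^i$ and $(1-z)^dH(C^\circ\cap L)=\sum_i\beta_iz^i$.
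\begin{enumerate}
\item If $I_v$ is generated in heights at most $\gamma$, then $\alpha_i\leq\alpha_{i-1}$ whenever $2i\geq d+\gamma+1$.
\item We have $\beta_i\geq\beta_{i-1}$ whenever $2i\leq d+1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K$ be the field of rational functions over $\mathbb{F}_2$ in variables $t_{l,p}$, where $0\leq l\leq d$ and $p$ runs over the height-one elements of $C\cap L$.
Let $R:=K[C\cap L]$, with monomials $X^x$, and let $\theta_l:=\sum_pt_{l,p}X^p$.
The generic forms $\theta_1,\ldots,\theta_d$ are a system of parameters.
Put $\Theta:=(\theta_1,\ldots,\theta_d)$ and $\Theta^{[2]}:=(\theta_1^2,\ldots,\theta_d^2)$.
Let $I$, $J$, and $\omega$ be the ideals spanned by the monomials with exponents in $I_v$, $I_{-v}$, and $C^\circ\cap L$, respectively.
By the theorems of Hochster and of Danilov and Stanley, $R$ is Cohen--Macaulay with graded canonical module $\omega$ \cite[Theorem 6.3.5]{BHerz}.

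The ideals $I$ and $J$ are maximal Cohen--Macaulay modules, by the usual argument for conic ideals \cite{BG}.
Indeed, scale $v$ so that $|\psi(v)|<1$ for all facet normals, and choose an integer $b\geq1$ with $bv\in L$.
Then $I_{\pm v}=L\cap(C\pm v)$.
Hence $I$ and $J$ are isomorphic to direct summands of the $R$-module $K[C\cap\frac1bL]$, which is a Cohen--Macaulay ring finite over $R$.

The minimum of a facet normal $\psi$ on $I_{-v}$ is $0$ if $\psi(v)>0$ and is $1$ otherwise.
To attain it, take any lattice point with this value and add a large multiple of a lattice point in the relative interior of the facet.
It follows that $\Hom_R(J,\omega)=(\omega:J)=I$.
For maximal Cohen--Macaulay modules, $\Hom(-,\omega)$ commutes with reduction modulo $\Theta$.
Moreover, $\omega/\Theta\omega$ is the $K$-dual of $R/\Theta$, with top degree $d$ \cite[Sections 3.3 and 3.6]{BHerz}.
So multiplication gives perfect pairings
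\begin{equation}\label{eq:pairing}
(I/\Theta I)_i\times(J/\Theta J)_{d-i}\longrightarrow(\omega/\Theta\omega)_d\cong K\, .
\end{equation}
We have $\alpha_i=\dim_K(I/\Theta I)_i$.
To prove (1), it therefore suffices to show that multiplication by $\theta_0$ is injective on $(J/\Theta J)_{d-i}$.

Suppose that $f\in J_{d-i}$ and $\theta_0f\in\Theta J$.
Then $\theta_0\theta_1\cdots\theta_df^2\in\Theta^{[2]}J$.
The derivations $\partial/\partial t_{l,p}$, acting on coefficients, preserve $J$ and annihilate squares, so they preserve $\Theta^{[2]}J$.
Applying one of them for each $l$ gives
\[
X^{p_0+\cdots+p_d}f^2\in\Theta^{[2]}J\qquad\text{for all height-one elements $p_0,\ldots,p_d$ of $C\cap L$.}
\]
Let $w\in I_v$ have height $i$.
Since $2i\geq\gamma+d+1$, we can write $2w=u+p_0+\cdots+p_d$ with $u\in I_v$.
Thus $(X^wf)^2\in\Theta^{[2]}IJ\subseteq\Theta^{[2]}\omega$.

Let $K^2\subset K$ be the subfield of squares, and choose a $K^2$-linear projection $\pi:K\to K^2$.
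Define an additive map $\rho:R\to R$ by $\rho(aX^x)=\sqrt{\pi(a)}\,X^{x/2}$ if $x\in2L$, and $\rho(aX^x)=0$ otherwise.
Then $\rho(1)=1$, $\rho(f_1^2f_2)=f_1\rho(f_2)$, and $\rho(\omega)\subseteq\omega$.
Applying $\rho$ gives $X^wf\in\Theta\omega$.
This holds for every $w$, so $f\in\Theta J$ by \eqref{eq:pairing}.
This proves (1).

For (2), apply (1) to $C\cap L$, which is generated in height $0$.
In this case $J=\omega$, so $\beta_i=\alpha_{d-i}$ by \eqref{eq:pairing}.
\end{proof}

Applying the proposition to a simplex, partitioned into singletons, and using \eqref{eq:interior} gives the following.

\begin{corollary}\label{cor:window}
Let $\Delta$ be an $n$-dimensional IDP simplex that is not a lattice pyramid.
Then $\delta_i\geq0$ for $2i\leq n+2$, and $\delta_i\leq0$ for $2i\geq n+2+\gamma(\Delta)$.
In particular, if $\gamma(\Delta)\leq3$, then at most one sign is undetermined and $\Delta$ is $h^\ast$-unimodal.
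\end{corollary}

\section{$q$-Vectors With Support of Fixed Size}\label{sec:fixed}

Throughout this section, $\Delta$ is an $n$-dimensional IDP simplex of type $(m_0,\ldots,m_k)$.
We first bound $\gamma(\Delta)$, and then we study the indices left open by Corollary~\ref{cor:window}.

Fix a minimal point $w$ with $T\neq\emptyset$.
By Lemma~\ref{lem:private}, the difficulty in bounding $\hgt(w)$ lies in the term $m(T)$.
We regard $\R^T$ as a coordinate subspace of $\R^{k+1}$, and we write $x_F$ and $x_T$ for the two parts of a vector $x$.
Set
\[
G:=B\cup\{\eps_c:c\in F\},\qquad\Sigma:=\{s\in\R^T:y+s\in\cone(G)\}\, .
\]
By Lemma~\ref{lem:private}(1),
\begin{equation}\label{eq:lambda}
\text{if $s\in\R^T$ and $y+s=\sum_{p\in G}\lambda_pp$ with all $\lambda_p\geq0$, then $\lambda_p\leq1$ for all $p\in B$.}
\end{equation}
So $\Sigma$ is a rational polytope in $\R^T_{\geq0}$.
It contains a point with all coordinates positive.
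To see this, give every $p\in B$ a small positive coefficient and make up the rest of $y_F$ with the $\eps_c$.
For $a\in\R^T_{\geq0}$, let $\Sigma_a$ be the face of $\Sigma$ on which $a\cdot s$ is largest.

\begin{lemma}\label{lem:carry}
For every nonzero $a\in\R^T_{\geq0}$ there is a set $G_a\subseteq G$, spanning a subspace of dimension at most $k$, with the following properties.
\begin{enumerate}
\item If $s\in\Sigma_a$, then every expression of $y+s$ as a nonnegative combination of $G$ uses only elements of $G_a$.
\item If $x=u+\mu\in M$, where $u$ is in the span of $G_a$ and $\mu\in\R^T$, then $\sum_{c\in T}a_c\mu_c\leq\sum_{c\in T}a_c\lfloor x_c\rfloor$.
\end{enumerate}
\end{lemma}

\begin{proof}
Maximizing $a\cdot s$ on $\Sigma$ is the linear program
\begin{equation}\label{eq:LP}
\text{maximize }\sum_{p\in G}\lambda_p\,(a\cdot p_T)\qquad\text{subject to}\quad\sum_{p\in G}\lambda_pp_F=y_F,\quad\lambda_p\geq0\, .
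\end{equation}
By duality there is $b\in\R^F$ such that the form $\psi(x):=b\cdot x_F-a\cdot x_T$ is nonnegative on $G$ and vanishes on $y+\Sigma_a$.
Let $G_a:=G\cap\ker\psi$.
The dimension bound and (1) follow.
In (2), the point $x-\sum_{c\in T}\lfloor x_c\rfloor\eps_c$ is a sum of elements of $G$ by IDP.
The value of $\psi$ at this point is $-a\cdot\mu+\sum_ca_c\lfloor x_c\rfloor$, and this is therefore nonnegative.
\end{proof}

We will average the inequality in (2) over a set of lattice points, after choosing $a$ so that every coordinate in $T$ contributes.

\begin{theorem}\label{thm:gamma}
If $\Delta$ is an IDP simplex of type $(m_0,\ldots,m_k)$, then $\gamma(\Delta)\leq4k$.
\end{theorem}

\begin{proof}
Let $w$ be minimal.
If $T=\emptyset$, then $\hgt(w)=j\leq k+1\leq4k$.
Otherwise $j\leq|F|\leq k$, and it suffices to prove that $m(T)\leq3k$.

\emph{Choice of weights.}
We construct sets $\emptyset=T_0\subsetneq T_1\subsetneq\cdots\subsetneq T_r=T$, numbers $1=t_1\leq\cdots\leq t_r$, and rational points $s^1,\ldots,s^r$ such that $s^i$ has support $T_i$ and all $s^i$ lie in $\Sigma_a$, where
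\[
a_c:=t_im_c\qquad\text{for }c\in T_i\setminus T_{i-1}\, .
\]
Begin with $a_c=m_c$ for all $c\in T$.
Let $s^1$ be a vertex of $\Sigma_a$, let $T_1$ be its support, and let $\nu:=a\cdot s^1>0$.
Suppose that $T_i\neq T$ has been constructed.
Keep the weights on $T_i$ fixed, put $a_c=tm_c$ for $c\notin T_i$, and let $t$ increase from $t_i$.
The value $a\cdot s$ does not change if $s$ is supported in $T_i$.
At every other vertex of $\Sigma$ it increases without bound, and such vertices exist.
Let $t_{i+1}\geq t_i$ be the first value of $t$ at which one of these vertices has value $\nu$.
Let $s^{i+1}$ be the midpoint of that vertex and $s^i$, and let $T_{i+1}$ be its support.
The maximum on $\Sigma$ is still $\nu$, and it is attained at $s^1,\ldots,s^{i+1}$.
This completes the construction.

\emph{Choice of bases.}
Let $G_i$ be the set of elements of $G_a$ that vanish on $T\setminus T_i$, and let $W_i$ be its span.
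By Lemma~\ref{lem:carry}(1), $y+s^i\in\cone(G_i)$.
By Carath\'eodory's theorem, $y+s^1$ is a nonnegative combination of a linearly independent subset of $G_1$.
Extend this subset to a chain $A_1\subseteq\cdots\subseteq A_r$ in which $A_i\subseteq G_i$ is a basis of $W_i$, and put $A_0:=\emptyset$.
Then $|A_r|\leq k$.

\emph{Averaging.}
Fix $i$, and set $\sigma:=\sum_{p\in A_i}p$.
By \eqref{eq:lambda}, $\sigma_c\geq s^1_c$ for all $c\in T$.
Let $D$ be a common denominator of $s^1$ and $s^i$.
Choose $b\in\{1,\ldots,D\}$ and $\tau\in[0,D]$ uniformly and independently at random.
Let $\mu\in[0,1)^T$ be the coordinatewise fractional part of
\[
bs^1+\tau(s^i-s^1)\, .
\]
Since $y\in L$ and both $y+s^1$ and $y+s^i$ lie in $W_i$, we have $\mu\in L+W_i$.
So there is $u=\sum_{p\in A_i}\lambda_pp$ with $0\leq\lambda_p<1$ such that $u+\mu\in L$.
This point lies in $M$, and it vanishes on $T\setminus T_i$.
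By Lemma~\ref{lem:carry}(2),
\begin{equation}\label{eq:average}
\sum_{c\in T_i}a_c\bigl(\mu_c-\lfloor\mu_c+\sigma_c\rfloor\bigr)\leq0\, .
\end{equation}

Let $c\in T_i$.
If $s^i_c\neq s^1_c$, then $\mu_c$ is uniform on $[0,1)$, and the expectation of $\mu_c-\lfloor\mu_c+\sigma_c\rfloor$ is $\frac12-\sigma_c$.
Otherwise $s^1_c=s^i_c$ is a positive rational number, say with reduced denominator $e$, and so $\sigma_c\geq1/e$.
Then $\mu_c$ is uniform on $\{0,\frac1e,\ldots,\frac{e-1}e\}$, and the expectation is
\[
\frac12-\frac1{2e}-\frac{\lfloor e\sigma_c\rfloor}{e}\ \geq\ \frac12-\frac32\sigma_c\, .
\]
Taking expectations in \eqref{eq:average} therefore gives
\[
\sum_{c\in T_i}a_c\ \leq\ 3\sum_{c\in T_i}a_c\sigma_c\ =\ 3\sum_{p\in A_i}a\cdot p_T\, .
\]
An element $p\in A_l$ vanishes on $T\setminus T_l$, so $a\cdot p_T\leq t_l\sum_{c\in T}m_cp_c\leq t_l$.
Hence, for every $i$,
\[
S_i:=\sum_{l=1}^it_l\bigl(m(T_l\setminus T_{l-1})-3|A_l\setminus A_{l-1}|\bigr)\leq0\, .
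\]
Summation by parts now yields
\[
m(T)-3|A_r|=\frac{S_r}{t_r}+\sum_{i=1}^{r-1}\Bigl(\frac1{t_i}-\frac1{t_{i+1}}\Bigr)S_i\leq0\, ,
\]
and so $m(T)\leq3k$.
\end{proof}

We next show that a large block forces concavity of the $h^\ast$-vector near its middle.
The idea is to delete the generator belonging to that block.
Bounds on how far beyond a facet a single new generator can lie are familiar from the work of Bruns, Gubeladze, and Micha\l ek \cite{BGM}.
Here the size of the block forces that distance to be one.

\begin{prop}\label{prop:concave}
Let $\Delta$ be an $n$-dimensional IDP simplex of type $(m_0,\ldots,m_k)$, and suppose that some block has size $m\geq2k$.
Then $\delta_i\leq\delta_{i-1}$ whenever
\[
n+3+\gamma(\Delta)-m\ \leq\ 2i\ \leq\ n+3+m\, .
\]
\end{prop}

\begin{proof}
Give the block of size $m$ the label $0$, and split all other blocks into singletons.
In this proof $L$, $M$, and $B$ refer to the refined partition.
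They lie in $\R^d$, where $d:=n+2-m$.
The vector $\eps_0$ has height $m$, and $\eps_1,\ldots,\eps_{d-1}$ have height one.
Let
\[
Y:=B\cup\{\eps_1,\ldots,\eps_{d-1}\},\qquad C:=\cone(Y)\, .
\]
The cone $C$ is $d$-dimensional, and $\cone(\eps_1,\ldots,\eps_{d-1})$ is one of its facets.
We use three facts repeatedly:
\begin{itemize}
\item $B\cup\{\eps_0\}$ lies in a subspace of dimension $k+1$;
\item $p_0\leq1/m$ for all $p\in B$;
\item every $x\in M$ with $x_0<1$ is a sum of elements of $Y$.
\end{itemize}

\emph{Step 1: $C\cap L$ is generated by $Y$.}
Write a point of $C\cap L$ as a nonnegative combination of linearly independent elements of $Y$, and remove the integer parts of the coefficients.
At most $k+1$ of these elements lie in $B$.
So the remainder $x\in M$ has $x_0<(k+1)/m\leq1$, and it is a sum of elements of $Y$.

\emph{Step 2: the facets of $C$.}
Call a facet normal $\psi$ \emph{old} if $\psi(\eps_0)\geq0$, and \emph{new} otherwise.
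An old normal is a nonzero nonnegative combination of the coordinates, so it is positive on $M^\circ$.
We claim that every new normal has $\psi(\eps_0)=-1$.
Suppose that $\psi(\eps_0)=-b$ with $b\geq2$.
Choose a basis $A\subseteq Y$ of $\ker\psi$.
Since $A\cup\{\eps_0\}$ is linearly independent, at most $k$ elements of $A$ lie in $B$.
There is a point $x\in L$ with $\psi(x)=-1$, and we may take it of the form $x=\eps_0/b+\sum_{p\in A}\lambda_pp$ with $0\leq\lambda_p<1$.
Then $x\in M$ and $x_0<\frac12+\frac km\leq1$.
So $x\in C$, which contradicts $\psi(x)=-1$.

\emph{Step 3: a decomposition.}
We claim that
\begin{equation}\label{eq:sets}
M^\circ\setminus C=\eps_0+(M^\circ\setminus C^\circ)\, .
\end{equation}
If $x\in M^\circ\setminus C^\circ$, then $\psi(x)\leq0$ for some new normal $\psi$, so $x+\eps_0\notin C$.
Conversely, let $x\in M^\circ\setminus C$.
Then $x_0\geq1$, and $\psi(x)\leq-1$ for some new normal $\psi$.
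By Step 2, $\psi(x-\eps_0)\leq0$.
If $x_0=1$, then $x-\eps_0$ would lie in the relative interior of the facet $\cone(\eps_1,\ldots,\eps_{d-1})$, where $\psi$ is positive.
So $x_0>1$, and $x-\eps_0\in M^\circ\setminus C^\circ$.
This proves \eqref{eq:sets}.

Put $I:=M^\circ\cap C$.
Since $C^\circ\cap L\subseteq M^\circ$, equation \eqref{eq:sets} gives
\[
(1-z^m)H(M^\circ)=H(I)-z^mH(C^\circ\cap L)\, .
\]
Write $(1-z)^dH(I)=\sum\alpha_iz^i$ and $(1-z)^dH(C^\circ\cap L)=\sum\beta_iz^i$.
By \eqref{eq:interior},
\begin{equation}\label{eq:delta}
\delta_i=\alpha_i-\beta_{i-m}\, .
\end{equation}

\emph{Step 4: $I$ is half-open.}
Let $v$ be the sum of $\eps_0$ and a sufficiently small rational vector in $C^\circ$.
Old normals are positive at $v$, and new normals are negative at $v$.
By Step 2, $I\subseteq I_v$.
If $x\in I_v$, then $x-t\eps_0\in C^\circ\subseteq\R^d_{>0}$ for small $t>0$, so $x\in M^\circ$.
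Thus $I=I_v$.

\emph{Step 5: $I$ is generated in heights at most $\gamma(\Delta)$.}
Let $x\in I$ satisfy $x-p\notin I$ for all $p\in Y$.
We show that $x$ is minimal.
By Step 1, $x$ is a sum of elements of $Y$.
Removing any one summand leaves a point of $C\setminus M^\circ$.
So every summand has a private coordinate, and the summands are linearly independent.
Hence $x_0\leq(k+1)/m\leq1$.
If $x$ were not minimal, then $x-p\in M^\circ$ for some generator $p$, and $p\neq\eps_0$ because $x_0\leq1$.
By \eqref{eq:sets}, every point of $M^\circ$ with zeroth coordinate at most $1$ lies in $C$.
So $x-p\in I$, a contradiction.

By Steps 1, 4, and 5, Proposition~\ref{prop:lefschetz} applies.
It gives $\alpha_i\leq\alpha_{i-1}$ for $2i\geq d+\gamma(\Delta)+1$, and $\beta_{i-m}\geq\beta_{i-m-1}$ for $2i\leq d+1+2m$.
Now substitute $d=n+2-m$ and use \eqref{eq:delta}.
\end{proof}

\begin{theorem}\label{thm:large}
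Let $\Delta$ be an IDP lattice simplex of type $(m_0,\ldots,m_k)$.
If $m_c\geq4k-2$ for some $c$, then $\Delta$ is $h^\ast$-unimodal.
\end{theorem}

\begin{proof}
Put $m:=m_c$ and $\gamma:=\gamma(\Delta)$.
Then $m\geq2k$, and $m\geq\gamma-2$ by Theorem~\ref{thm:gamma}.
By Corollary~\ref{cor:window}, $\delta_i$ is nonnegative before the range $n+3\leq2i\leq n+1+\gamma$ and nonpositive after it.
If $i-1$ and $i$ both lie in this range, then $n+5\leq2i\leq n+1+\gamma$, so $\delta_i\leq\delta_{i-1}$ by Proposition~\ref{prop:concave}.
Thus no negative term of $(\delta_i)$ precedes a positive term.
\end{proof}

If $q$ is supported on $k$ integers, then $\Pq$ has type $(1,m_1,\ldots,m_k)$ with $m_1+\cdots+m_k=n$.
So Theorem~\ref{thm:large} gives case (2) of Theorem~\ref{thm:main}, and case (3) follows by the pigeonhole principle.
The last assertion of Theorem~\ref{thm:main} follows from Theorem~\ref{thm:gamma} and Corollary~\ref{cor:window}, since $h^\ast_{i-1}-h^\ast_i=\delta_{n+2-i}$.

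\section{$q$-Vectors With Support on at Most Four Integers}\label{sec:four}

Let $\Pq$ be IDP, with $q$ supported on $k\leq4$ integers.
We will show that $\gamma(\Pq)\leq3$.
Fix a minimal point $w$, keep the notation of Subsection~\ref{subsec:minimal}, and put
\[
U:=\{c:m_cw_c<1\}\subseteq F\, .
\]
Since $y^1_0>0$ and $m_0=1$, we have $0\in U$.
By \eqref{eq:special} and Lemma~\ref{lem:private}(1),
\begin{equation}\label{eq:U}
\text{every $p\in B$ satisfies $p_c\geq w_c$ for some $c\in U$.}
\end{equation}
If $j\geq2$, then the private coordinates of $y^1,\ldots,y^j$ lie in $U\setminus\{0\}$, again by \eqref{eq:special}.
If $j=1$, then $y\in B$, so $U=F$ and $|F|\geq2$.
In both cases $j\leq|U|-1$.
We treat equality first.

\begin{lemma}\label{lem:wall}
If $j=|U|-1$, then $\hgt(w)\leq3$.
\end{lemma}

\begin{proof}
Relabel the coordinates so that $U=\{0,1,\ldots,j\}$, with $y^i_i=w_i$ and $y^i_l=0$ for distinct $i,l\in\{1,\ldots,j\}$.
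Suppose that $x\in L$ satisfies $0\leq x_c<w_c$ for all $c\in U$.
The coordinatewise fractional part of $x$ is a sum of elements of $B$, and this sum is empty by \eqref{eq:U}.
So any such $x$ is an integer combination of the $\eps_c$ with $c\notin U$.

For $x\in L$, define
\[
\varphi(x):=x_0-\sum_{i=1}^j\frac{x_i}{w_i}\,y^i_0,\qquad\bar x:=x-\sum_{i=1}^j\Bigl\lfloor\frac{x_i}{w_i}\Bigr\rfloor y^i\, .
\]
Then $\varphi(L)=\eta\Z$ for some $\eta>0$, and $\varphi(\bar x)=\varphi(x)$.
We have $0\leq\bar x_i<w_i$ for $1\leq i\leq j$.
Since $\sum_iy^i_0=w_0$, we also have $\varphi(x)\leq\bar x_0<\varphi(x)+w_0$.
The first paragraph now gives two facts.
\begin{enumerate}
\item[(a)] If $\varphi(x)=0$, then $\bar x$ is an integer combination of the $\eps_c$ with $c\notin U$.
\item[(b)] If $x\in M$ and $\varphi(x)>0$, then $x_0\geq\bar x_0\geq w_0$.
\end{enumerate}

We next find generators $p^-$ and $p^+$ with $\varphi(p^\pm)=\pm\eta$.
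Take $x\in L$ with $x=\bar x$ and $\varphi(x)=-\eta$, so that $x_0<w_0$.
Add a nonnegative multiple of $y^1$ to obtain $0\leq x_0<w_0$, and then reduce the coordinates outside $U$ modulo $1$.
Now $x\in M$, so $x$ is a sum of generators.
By (b), $\varphi$ is nonpositive on each of them.
Hence one of them, $p^-$, has $\varphi(p^-)=-\eta$.
Either $p^-\in B$, or $p^-=\eps_i$ for some $1\leq i\leq j$.

Now take $x\in L$ with $x=\bar x$ and $\varphi(x)=\eta$, and with all coordinates outside $U$ in $[0,1)$.
Then $x\in M$, and $x$ is a sum of elements $p\in B\cup\{\eps_0\}$.
Each of them has $p_i<w_i$ for $1\leq i\leq j$.
So each has $p_0\geq w_0$, by \eqref{eq:U} when $p\in B$, and therefore $\varphi(p)>0$.
Thus there is only one summand, $p^+:=x$, and it has height one.

By (a), the lattice $L$ is generated by $p^+$, the $y^i$, and the $\eps_c$ with $c\notin U$.
Also by (a),
\[
p^++p^-=\sum_{i=1}^jb_iy^i+\sum_{c\notin U}b_c\eps_c\, ,
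\]
where all coefficients are integers and $b_1,\ldots,b_j\geq0$.
Suppose that $c\in T$.
All $y^i_c$ vanish and $g_c\notin\Z$, so $p^+_c\notin\Z$.
It follows that $p^+,p^-\in B$ and $p^+_c+p^-_c=b_c=1$.
Since $p^++p^-$ then has height $2$ and $p^+_0>0$, we conclude that $m(T)\leq1$.

Suppose that $\hgt(w)\geq4$.
As $\hgt(w)=j+|T|\leq k\leq4$, we must have $k=4$ and $U\cup T=\{0,\ldots,4\}$.
Either $j=4$, or $j=3$ and $T=\{4\}$; in the second case put $y^4:=\eps_4$.
For $1\leq i\leq4$, the point $y^i$ now has height one and is supported in $\{0,i\}$.
Therefore
\[
m_iw_i=1-y^i_0\qquad\text{and}\qquad p^+_i+p^-_i=b_iw_i\, .
\]
If $p^-\in B$, then $b_1+\cdots+b_4=2$.
If $p^-=\eps_i$, then $b_l=0$ for all $l\neq i$, because $p^+_l<w_l$.
In either case there are two indices $l\neq l'$ with $b_l=b_{l'}=0$, and so $p^+_l=p^+_{l'}=0$.
Since $L$ is generated by $p^+,y^1,\ldots,y^4$, the positive numbers $g_l$ and $g_{l'}$ are integer multiples of $w_l$ and $w_{l'}$, respectively.
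This gives the contradiction
\[
1=\hgt(g)\geq m_lw_l+m_{l'}w_{l'}=2-y^l_0-y^{l'}_0\geq2-w_0>1\, .\qedhere
\]
\end{proof}

The remaining cases follow from Lemma~\ref{lem:carry}.

\begin{lemma}\label{lem:exchange}
If $U=F$, then $j+m_c\leq|F|-1$ for every $c\in T$.
\end{lemma}

\begin{proof}
Let $a\in\R^T$ be the unit vector at $c$, and take a basic optimal solution of \eqref{eq:LP}.
It gives an expression
\[
y+s=\sum_{p\in P}\lambda_pp+\sum_{l\in E}\lambda_l\eps_l
\]
with positive coefficients, where $s\in\Sigma_a$, $P\subseteq B$, $E\subseteq F$, and $|P|+|E|\leq|F|$.
We have $s_c>0$, because $\Sigma$ contains a point with all coordinates positive.
Let $\sigma:=\sum_{p\in P}p$.
By \eqref{eq:lambda}, $\sigma_l\geq w_l$ for $l\in F\setminus E$.
The lattice point $x:=\sigma+\sum_{l\in E}\lceil\lambda_l\rceil\eps_l-y$ is the sum of $s$ and a nonnegative combination of $G_a$.
By Lemma~\ref{lem:carry}(2), $\lfloor x_c\rfloor\geq s_c>0$, and so $\sigma_c=x_c\geq1$.
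Consequently
\[
j+m_c=\hgt(y+\eps_c)\leq\hgt(\sigma)+\sum_{l\in E}m_lw_l\leq|P|+|E|\leq|F|\, .
\]
Suppose that equality holds throughout.
Since $E\subseteq U$, this forces $E=\emptyset$, $|P|=|F|\geq2$, and $\sigma=y+\eps_c$.
Then $w=\sum_{p\in P}p+\sum_{l\in T\setminus\{c\}}\eps_l$.
By Lemma~\ref{lem:private}(2) and \eqref{eq:special}, the $|F|$ elements of $P$ have distinct private coordinates in $F\setminus\{0\}$, which is impossible.
\end{proof}

We can now complete the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:four}
If $q$ is supported on at most four integers and $\Pq$ is IDP, then $\gamma(\Pq)\leq3$ and $\Pq$ is $h^\ast$-unimodal.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:window}, it suffices to show that every minimal point $w$ has height at most $3$.
By Lemma~\ref{lem:wall}, we may assume that $j\leq|U|-2$.
If $T=\emptyset$, then $\hgt(w)=j\leq3$.
Otherwise $|F|\leq4$, so either $j=1$, or $j=2$ and $|U|=4$.
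In both cases $U=F$ and $|F|\in\{3,4\}$, and we apply Lemma~\ref{lem:exchange}.
If $|F|=4$, then $T$ has a single element $c$, and $\hgt(w)=j+m_c\leq3$.
If $|F|=3$, then $j=1$, $|T|\leq2$, and $m_c=1$ for all $c\in T$, so again $\hgt(w)\leq3$.
\end{proof}

The next example shows that the bound $\gamma\leq3$ fails for supports of size five, and that Theorem~\ref{thm:gamma} is sharp up to a constant factor.

\begin{example}\label{ex:sharp}
Let $r\geq l\geq2$.
Put $N_0:=1$, and for $i=1,\ldots,l$ choose an integer $a_i>1$ with $a_i\equiv1\pmod{rN_{i-1}}$ and put $N_i:=a_1\cdots a_i$.
Let $N:=N_l$, and let $q$ consist of $r-1$ ones together with the integers $Ng_1,\ldots,Ng_l$, where
\[
g_1:=1-\frac r{a_1},\qquad g_i:=\frac r{N_{i-1}}-\frac r{N_i}\quad(2\leq i\leq l)\, .
\]
The entries of $q$ sum to $N-1$.
The reduced denominator of $g_i$ is $a_i$, so $q$ is supported on $k=l+1$ integers.
We claim that $\Pq$ is IDP and that $\gamma(\Pq)\geq k-1$.

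Use the partition whose block $V_0$ consists of the $r$ vertices at which the origin has barycentric coordinate $1/N$, the other blocks being singletons.
Describe a point $x$ by its height $h$ and the numbers $u_i:=a_ix_i$ for $1\leq i\leq l$.
Then
\[
L=\{(h,u)\in\Z^{1+l}:h\equiv u_1+\cdots+u_l\pmod r\}\, .
\]
Indeed, the right side contains $g$ and the vectors $\eps_0=(r,0)$ and $\eps_i=(1,a_ie_i)$, and the latter span a sublattice of index $N$ in it.
Call $\sigma(h,u):=h-\sum_iu_i/a_i=rx_0$ the \emph{slack}.
Call a point of $\Z^{1+l}$ \emph{admissible} if $u\geq0$ and $\sigma\geq0$.
Since all $a_i\equiv1\pmod r$, every point of $\Z^{1+l}$ with slack zero lies in $L$.

We show by induction on $l\geq0$ that an admissible point with $\sigma<1$ is a sum of admissible points of height one, at most one of which is outside $L$.
For $l=0$ the point is zero.
For $l\geq1$, write the point as $(h,u',u_l)$.
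After subtracting a multiple of $\eps_l$, we may assume that $u_l<a_l$.
Let $\sigma'$ be the slack of $(h,u')$, and let $f:=\lfloor\sigma'\rfloor$.
Then $f\in\{0,1\}$, and
\[
f\ \leq\ u_l\ \leq\ \lfloor a_l\sigma'\rfloor=(a_l-1)\sigma'+f\, .
\]
Decompose $(h-f,u')$ by induction, and give each summand last coordinate $0$.
A summand of slack $s$ stays admissible if its last coordinate is raised by at most $(a_l-1)s$; call this number its capacity.
If $f=1$, add the summand $(1,e_l)\in L$, with capacity $a_l-1$.
The capacities are multiples of $r$ with total $(a_l-1)\sigma'$, and a summand outside $L$ has positive capacity.
So we can distribute $u_l-f$ among the summands in such a way that all but one receive a multiple of $r$, the exception being the summand outside $L$ if there is one.
This completes the induction.

Now let $x\in M$.
As long as the slack is at least $1$ and some $u_i$ is positive, subtract $y^i:=(1,e_i)\in B$.
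We arrive at a multiple of $\eps_0$ or at a point of $M$ with $\sigma<1$.
In the second case all summands in the decomposition above lie in $L$, because their sum does.
Thus $\Pq$ is IDP.

Finally, $w:=y^1+\cdots+y^l$ lies in $M^\circ$, and $w_0<l/r\leq1$.
A point of $M$ that is smaller than $w$ in every coordinate has $u=0$ and $x_0<1$, so it is zero.
Hence $w$ is minimal, of height $l=k-1$.
Since $g$ is minimal of height one, the Ehrhart ring of $\Pq$ is not level, and in particular $\Pq$ is not reflexive.
By Theorem~\ref{thm:large}, applied to the type $(r,1,\ldots,1)$, the simplex is $h^\ast$-unimodal whenever $r\geq4l-2$.
\end{example}

\section{Future Directions}\label{sec:future}

First, Theorem~\ref{thm:main} leaves only finitely many dimensions for each size of support, and in each of them only about $2k$ inequalities are undecided.
The smallest open case is the following.

\begin{question}
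Is $\Pq$ $h^\ast$-unimodal when it is IDP, $q$ is supported on five integers, and no entry occurs more than $17$ times?
\end{question}

By Example~\ref{ex:sharp}, a bound on $\gamma$ combined with Corollary~\ref{cor:window} cannot answer this question.

Second, for $k\geq3$ the largest possible value of $\gamma(\Pq)$ lies between $k-1$ and $4k$.
By Theorem~\ref{thm:four}, the lower bound is the truth for $k=4$.

\begin{question}
Does every IDP $\Pq$ supported on $k\geq3$ integers satisfy $\gamma(\Pq)\leq k-1$?
\end{question}

A positive answer, together with Proposition~\ref{prop:concave}, would lower the multiplicity $4k-2$ in Theorem~\ref{thm:main} to $2k$.

Finally, our results restrict the search for a negative answer to Question~\ref{q:main}.
A counterexample that is not a lattice pyramid and has $k+1\geq2$ classes of twins has fewer than $4k-2$ vertices in each class.
In dimension $n$ it must therefore have more than $\frac12\sqrt n$ classes.
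Twin vertices enter our argument through the concavity in Proposition~\ref{prop:concave}, and it would be valuable to find another source of concavity for simplices that have few twins.

\end{document}
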